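# Exact spectrum and optimal bounds for acoustic Hawking radiation in Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study phonon emission by a sonic horizon in a one-dimensional condensate, using Bogoliubov theory without any expansion in frequency or gradients. For a hyperbolic-tangent horizon of arbitrary width, the whole scattering matrix is obtained in closed form. This gives the Hawking spectrum and the density correlations from the step-like limit to the hydrodynamic one. We then prove that every flow whose density and sound speed decrease along the stream has no dynamically unstable mode, and that its pair-production rate obeys an explicit bound at every frequency. For flows of uniform density the bound is optimal: no monotonic profile creates more pairs than the step, and no profile of a prescribed smoothness creates more than the hyperbolic tangent.

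## I. Introduction

Ultracold atomic gases allow vacuum fluctuations to be studied in a system whose microscopic theory is well controlled. A prominent example is Unruh's acoustic version [1] of the Hawking effect [2], in which a fluid emits sound where it turns supersonic. In a condensate the emission leaves a signature in the density correlations [3], which has since been measured [4].

Recati, Pavloff and Carusotto [5] treated a step-like horizon in a uniform flow and found closed formulas for the spectrum and correlations to leading order at low frequency. Mode matching was later applied to waterfall and delta-peak flows [6] and to several steps [7]. Smooth horizons have been studied numerically [8], for weak dispersion [9], and without dispersion [10]. Coutant and Weinfurtner [11,12] handled arbitrary profiles with dispersion, but only for $\omega\to0$.

Exact dispersive solutions are known for other wave equations, namely for a linear velocity profile [13] and for a dielectric with a tanh profile [14]. The latter work, by Trevisan, Belgiorno and Cacciatori, is the closest to ours in method. They reduce a quartic mode equation to the ${}_4F_3$ equation and obtain connection coefficients whose moduli involve hyperbolic sines. The same reduction underlies Sec. II C.

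It has also been suggested that the step has the highest low-frequency temperature among monotonic profiles [15]. We know of no proof, and of no bound at finite frequency.

Here we give the complete Bogoliubov scattering matrix of a horizon of any width at any frequency, Eqs. (16) and (18). We then bound the emission of *all* monotonic flows, including those of Ref. [6], in Eqs. (25) and (26). The exact solution saturates the first bound. These bounds are pair-creation counterparts of the theorem that a monotonic interface reflects no more than a sharp one [16]. Our notion of smoothness is modeled on Kato's positive commutators [17].

Section II sets up the scattering problem, derives the basic inequality and constructs the exact modes. Section III treats the spectrum, the bounds and the correlations. Section IV concludes.

## II. The flow and its Bogoliubov description

We set $\hbar=m=k_B=1$. A stationary condensate $\psi_0(x)$ has density $n(x)>0$, velocity $v(x)$, constant current $J=nv>0$ and sound speed $c(x)=\sqrt{g(x)n(x)}$. These approach positive limits exponentially fast upstream ($u$, $x\to-\infty$) and downstream ($d$, $x\to+\infty$), with $v_u<c_u$ and $v_d>c_d$. The density is Lipschitz continuous, while $c$ may jump.

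Write a Bogoliubov mode of frequency $\omega$ as $(u,w)=\frac12\big(\psi_0(r+s),\,\psi_0^*(r-s)\big)$, so that $r$ is the relative density fluctuation. As coordinate we use the number of atoms $\zeta=\int_0^x n\,dx$. The Bogoliubov equations become

$$
\omega r+iJr'=-\tfrac12(n^2s')',\qquad
\omega s+iJs'=-\tfrac12(n^2r')'+2c^2r, \tag{1}
$$

where primes denote $\partial_\zeta$. In this coordinate the advection terms have a constant coefficient.

We call a flow *monotonic* if $n$ and $c$ are both nonincreasing, and denote this class by $\mathcal C_0$. It contains the step of Ref. [5] and the waterfall and delta-peak flows of Ref. [6].

For $\ell>0$, the subclass $\mathcal C_\ell$ consists of the flows for which:

- $n^2(\zeta)$ and $c^2(\zeta)$ extend analytically to the strip $|{\rm Im}\,\zeta|<\pi\ell$, with $n^2\neq0$;
- both tend to their limits uniformly on closed substrips;
- both have nonnegative imaginary parts in the lower half of the strip.

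A flow is *flat* if $n=n_0$ and $v$ are uniform, which is arranged by keeping $V_{\rm ext}+gn_0$ constant [3,5]. For flat flows we take $1/n_0$ as the unit of length, so that $\zeta=x$ and $J=v$. The flat flow that we solve is

$$
c^2(x)=\frac{c_u^2+c_d^2\,e^{x/\ell}}{1+e^{x/\ell}}. \tag{2}
$$

It belongs to $\mathcal C_\ell$, as does any average of its translates over a bounded range. Set $\delta_u=c_u^2-v^2$, $\delta_d=v^2-c_d^2$ and $\Delta=\delta_u+\delta_d$. The surface gravity of (2), that is $|dc/dx|$ where $c=v$, is then $\kappa=\delta_u\delta_d/(2v\ell\Delta)$.

### A. Modes far from the horizon

In the region $\alpha=u,d$, a wave $e^{iK\zeta}$ solves (1) if $K$ is a root of the quartic

$$
D_\alpha(K)=\epsilon_\alpha^2(K)-(\omega-JK)^2,\qquad
\epsilon_\alpha=n_\alpha|K|\sqrt{c_\alpha^2+n_\alpha^2K^2/4}. \tag{3}
$$

For $\omega>0$, each convex branch $JK+\epsilon_\alpha=\omega$ has one negative and one positive root, both of positive norm. The concave branch $JK-\epsilon_\alpha=\omega$ has negative norm. It has two roots only downstream, and only below its maximum $\Omega$.

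We write $p_j$ for outgoing and $q_j$ for ingoing roots. The labels $j=u,1,2$ correspond to $u,d1,d2$ in Ref. [5], and channel 2 has negative norm. In a monotonic flow $\epsilon_u>\epsilon_d$ for $K\ne0$. Hence, for $0<\omega<\Omega$,

$$
q_1<p_u<0<q_u<p_1<\omega/J<p_2<q_2 . \tag{4}
$$

The other two upstream roots are $p_e$ and $q_e=p_e^*$, where ${\rm Im}\,p_e<0$ gives the decaying wave. For $\omega>\Omega$ channel 2 closes, and we take ${\rm Im}\,p_2>0$ and $q_2=p_2^*$.

### B. Balance laws and the scattering matrix

Define

$$
\begin{gathered}
\rho={\rm Re}(r^*s),\qquad \varpi=\tfrac12{\rm Im}(r^*s'+s^*r'),\qquad \tau=|r'|^2+|s'|^2,\\
\mathcal J=J\rho+\tfrac12{\rm Im}\,[n^2(r^*r'+s^*s')],\qquad
\Pi=\rho\,{\rm Re}\,\omega+\tfrac14n^2\tau-c^2|r|^2 .
\end{gathered} \tag{5}
$$

Multiply the two equations (1) by $s^*$ and $r^*$ respectively, add them, and take the imaginary part. This gives

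$$
2\rho\,{\rm Im}\,\omega+\mathcal J'=\tfrac12\tau\,{\rm Im}\,n^2+2|r|^2\,{\rm Im}\,c^2 . \tag{6}
$$

The right side vanishes for real coefficients, but we shall also need complex ones. For real coefficients, multiplying instead by $s'^*$ and $r'^*$ and taking the real part gives

$$
2\varpi\,{\rm Im}\,\omega+\Pi'=F,\qquad F=-\tfrac14(n^2)'\tau-(c^2)'|r|^2 . \tag{7}
$$

This is the momentum balance of the excitations. In a monotonic flow the force $F$ is nonnegative, including its delta functions at jumps of $c$.

A first consequence is that **a monotonic flow has no exponentially growing normalizable mode**. Previous work examined this numerically for particular profiles [18]. Suppose ${\rm Im}\,\omega>0$. Integrating (6) and (7) gives $\int\rho=0$ and $\int\varpi\ge0$. The real part of the combination that led to (6) integrates to

$$
2\,{\rm Re}\,\omega\int\rho-2J\int\varpi=\int\left(\tfrac12n^2\tau+2c^2|r|^2\right)>0,
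$$

which is a contradiction.

Now let $0<\omega<\Omega$. For a plane wave with real $K$, Eq. (1) gives

$$
(\omega-JK)\rho=\tfrac12n^2K^2|s|^2=\left(\tfrac12n^2K^2+2c^2\right)|r|^2 .
$$

Substitution in (5) yields

$$
\mathcal J=\frac{D_\alpha'(K)}{n_\alpha^2K^2}|r|^2,\qquad \Pi=K\mathcal J, \tag{8}
$$

with $D_\alpha'=dD_\alpha/dK$. We define amplitudes $\beta$ by $r=\beta R(K)e^{iK\zeta}$, where $R=n_\alpha|K|/|D_\alpha'|^{1/2}$. Then $\mathcal J=+|\beta|^2$ for $q_u,p_1,q_2$ and $\mathcal J=-|\beta|^2$ for $p_u,q_1,p_2$. Both $\mathcal J$ and $\Pi$ are constant in a uniform region, so they contain no interference between distinct real roots.

Let $\eta={\rm diag}(1,1,-1)$ in the order $u,1,2$. For any solution bounded upstream, integration of (6) and (7) gives

$$
\sum_j\eta_j|\beta_j^{\rm out}|^2=\sum_j\eta_j|\beta_j^{\rm in}|^2,\qquad
\sum_j\eta_jP_j|\beta_j^{\rm out}|^2\ge\sum_j\eta_jQ_j|\beta_j^{\rm in}|^2, \tag{9}
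$$

with $P_j=p_j$ and $Q_j=q_j$.

In $\mathcal C_\ell$ with $\ell>0$, Eq. (9) also holds with

$$
P_j=e^{2\pi\ell p_j},\qquad Q_j=e^{2\pi\ell q_j}. \tag{10}
$$

To see this, continue the solution to the line ${\rm Im}\,\zeta=-y$, where $0<y<\pi\ell$. Far from the horizon, the propagator over this finite vertical distance tends to that of the uniform system. Each amplitude is therefore multiplied by $e^{Ky}$. On the shifted line, Eq. (6) gives $\mathcal J'\ge0$. Integrating and letting $y\to\pi\ell$ proves the claim.

With either choice, the numbers $P_j,Q_j$ are ordered as in (4). Subtracting the inequality in (9) from $\lambda$ times the equality gives, for $P_1\le\lambda\le P_2$,

$$
\sum_j|\lambda-P_j|\,|\beta_j^{\rm out}|^2\le\sum_j|\lambda-Q_j|\,|\beta_j^{\rm in}|^2 . \tag{11}
$$

Thus $\beta^{\rm in}=0$ forces $\beta^{\rm out}=0$, and the solution vanishes. The solutions bounded upstream form a three-dimensional space, so the matrix $\mathbf S$ in $\beta^{\rm out}=\mathbf S\beta^{\rm in}$ exists and is unique. With $P={\rm diag}(P_j)$ and $Q={\rm diag}(Q_j)$, Eq. (9) reads

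$$
\mathbf S^\dagger\eta\,\mathbf S=\eta,\qquad W\equiv\mathbf S^\dagger\eta P\,\mathbf S-\eta Q\ge0 . \tag{12}
$$

The first relation is standard. The second is the source of our bounds.

### C. The smooth-step geometry

For a flat flow, eliminating $s$ from (1) gives, with $\hat k=-i\partial_x$,

$$
[\hat k^4/4-(\omega-v\hat k)^2]\,r+\hat k^2(c^2r)=0 .
$$

Nothing is lost for $\omega\ne0$, because (1) determines $s$ through

$$
\omega^2s=(\omega+v\hat k)(\hat k^2/2+2c^2)r+2v^2(\omega-v\hat k)r .
$$

For the profile (2), the substitution $r=(1+e^{x/\ell})h$ yields

$$
D_u(\hat k)\,h+D_d(\hat k)\,(e^{x/\ell}h)=0 . \tag{13}
$$

This is a generalized hypergeometric equation, as in Ref. [14]. Each physical scattering mode can be written as a single integral. Take $\omega>0$, $\omega\neq\Omega$, and define

$$
{\rm sh}(k)=\frac{\sinh\pi\ell k}{\pi\ell},\qquad
\Psi(k)=\prod_{j=u,e}\frac{\Gamma(1+i\ell(p_j-k))}{\Gamma(i\ell(k-q_j))}\prod_{j=1,2}\frac{\Gamma(1+i\ell(k-p_j))}{\Gamma(i\ell(q_j-k))}. \tag{14}
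$$

For $\ell=0$ we set ${\rm sh}(k)=k$. The function $\Psi$ is analytic for $|{\rm Im}\,k|<1/\ell$ and vanishes at all four $q_j$. By Stirling's formula it grows at most as a power along horizontal lines. The relation $\Gamma(z+1)=z\Gamma(z)$ gives

$$
\frac{\Psi(k+i/\ell)}{D_u(k+i/\ell)}=\frac{\Psi(k)}{D_d(k)} .
$$

The mode incident in the open channel $a$ is

$$
\begin{aligned}
h(x)&=\frac{i}{2\pi}\int_{{\rm Im}\,k=1/2\ell}\frac{e^{ikx}\,\Psi(k)\,dk}{D_u(k)\,{\rm sh}(k-q_a)},\\
e^{x/\ell}h(x)&=-\frac{i}{2\pi}\int_{{\rm Im}\,k=-1/2\ell}\frac{e^{ikx}\,\Psi(k)\,dk}{D_d(k)\,{\rm sh}(k-q_a)} .
\end{aligned} \tag{15}
$$

The second line follows from the first by the change of variable $k\to k+i/\ell$, since ${\rm sh}(k+i/\ell)=-{\rm sh}(k)$. Both integrals converge exponentially.

Inserting (15) in (13) cancels the polynomials. What remains is the integral of $e^{ikx}\Psi(k)/{\rm sh}(k-q_a)$ around a strip in which this function is analytic. It vanishes, so (15) is a solution.

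For $x\to-\infty$ we have $r\simeq h$, and we lower the first contour just below the real axis. For $x\to+\infty$ we have $r\simeq e^{x/\ell}h$, and we raise the second contour just above it. Up to exponentially small terms, $r$ on side $\alpha$ is then the sum of the residues of $e^{ikx}\Psi/[D_\alpha\,{\rm sh}(k-q_a)]$ at its real poles.

The zeros of $\Psi$ remove every ingoing wave except $q_a$, where the denominator has a double zero. These are exactly the scattering boundary conditions. Dividing the outgoing residues by the ingoing one gives

$$
\boxed{\;\mathbf S_{ja}=\frac{\Psi(p_j)}{R(p_j)D'(p_j)}\;\frac{1}{{\rm sh}(p_j-q_a)}\;\frac{R(q_a)D'(q_a)}{\Psi'(q_a)}\;} \tag{16}
$$

where $D$ is the quartic to which each root belongs.

### D. Transmission and reflection coefficients

The moduli of (16) are elementary. Take $k$ real, and recall that $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$. A factor of (14) with real $p_j,q_j$ then has squared modulus

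$$
\ell^2(k-p_j)(k-q_j)\,\frac{{\rm sh}(k-q_j)}{{\rm sh}(k-p_j)} .
$$

For an evanescent pair, $q_j=p_j^*$, the two Gamma functions are complex conjugates up to one linear factor. The squared modulus is then simply $\ell^2(k-p_j)(k-q_j)$. Therefore

$$
|\Psi|^2=16\ell^8D_uD_d\,f,\qquad f(k)=\prod_{j\ \rm open}\frac{{\rm sh}(k-q_j)}{{\rm sh}(k-p_j)} . \tag{17}
$$

Since $D_u-D_d=\Delta k^2$, at a root of one quartic the other has modulus $\Delta k^2$. Also $(RD')^2=k^2|D'|$. It follows that

$$
\left|\frac{\Psi}{RD'}\right|^2_{p_j}=16\ell^8\Delta\,|{\rm Res}_{p_j}f|,\qquad
\left|\frac{\Psi'}{RD'}\right|^2_{q_a}=16\ell^8\Delta\,|f'(q_a)| .
$$

Equation (16) becomes

$$
\boxed{\;|\mathbf S_{ja}|^2=\left|\prod_{b\ne a}\frac{{\rm sh}(p_j-q_b)}{{\rm sh}(q_a-q_b)}\;\prod_{l\ne j}\frac{{\rm sh}(q_a-p_l)}{{\rm sh}(p_j-p_l)}\right|\;} \tag{18}
$$

The products run over the open channels, of which there are three below $\Omega$ and two above. Evanescent wave numbers appear only in the phases.

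As $\ell\to0$, the difference between (2) and the step tends to zero in $L^1$. Replacing ${\rm sh}(k)$ by $k$ thus gives the coefficients of the model of Ref. [5] at all frequencies.

## III. Observables

After quantization, $\mathbf S$ maps the ingoing operators $(\hat a_u,\hat a_1,\hat a_2^\dagger)$ to the outgoing ones [5]. In the ingoing vacuum, the Hawking flux per unit $d\omega/2\pi$ is $|\mathbf S_{u2}|^2$. Each created pair contains one negative-energy phonon, so the pair-production rate is

$$
|\mathbf S_{22}|^2-1=|\mathbf S_{u2}|^2+|\mathbf S_{12}|^2 .
$$

From now on $0<\omega<\Omega$.

### A. Emission spectrum

For the profile (2), Eq. (18) gives the Hawking spectrum

$$
|\mathbf S_{u2}|^2=\frac{{\rm sh}(q_u-p_u)\,{\rm sh}(p_u-q_1)\,{\rm sh}(q_2-p_1)\,{\rm sh}(q_2-p_2)}{{\rm sh}(p_1-p_u)\,{\rm sh}(p_2-p_u)\,{\rm sh}(q_2-q_u)\,{\rm sh}(q_2-q_1)} . \tag{19}
$$

It vanishes as $\sqrt{\Omega-\omega}$ at threshold, where $p_2$ and $q_2$ merge.

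At low frequency, $q_2\simeq-q_1\simeq k_*=2\sqrt{\delta_d}$. The four small roots are

$$
k=\frac{\omega}{v\pm c_\alpha}\mp\frac{\omega^3}{8c_\alpha(v\pm c_\alpha)^4}+O(\omega^5). \tag{20}
$$

To leading order, therefore,

$$
|\mathbf S_{u2}|^2\simeq\Theta\,\frac{c_u-v}{c_u+v}\,\frac{2c_u\delta_d^{3/2}}{\Delta\,\omega},\qquad \Theta=\frac{\tanh\pi\ell k_*}{\pi\ell k_*}. \tag{21}
$$

For $\ell=0$ this is the spectrum of Ref. [5]. The crossover factor $\Theta$ agrees with the known zero-frequency result [11].

To describe the whole spectrum, write $|\mathbf S_{u2}|^2=\mathcal G/(e^{\omega/T(\omega)}-1)$, where $\mathcal G=1-|\mathbf S_{uu}|^2$ is the gray-body factor. Since $\mathbf S\eta\mathbf S^\dagger=\eta$,

$$
e^{-\omega/T}=\frac{|\mathbf S_{u2}|^2}{|\mathbf S_{u1}|^2}
=\frac{{\rm sh}(p_u-q_1)\,{\rm sh}(q_2-p_2)}{{\rm sh}(p_2-q_1)\,{\rm sh}(q_2-p_u)}\cdot\frac{{\rm sh}(q_u-q_1)\,{\rm sh}(q_2-p_1)}{{\rm sh}(p_1-q_1)\,{\rm sh}(q_2-q_u)} .
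$$

Taking the logarithm gives

$$
\frac{\omega}{T(\omega)}=\pi\ell\left(\int_{p_u}^{p_2}+\int_{q_u}^{p_1}\right)\big[\coth\pi\ell(k-q_1)+\coth\pi\ell(q_2-k)\big]\,dk . \tag{22}
$$

The roots do not depend on $\ell$, and $\ell\coth\pi\ell k$ increases with $\ell$ for $k>0$. Widening the horizon thus lowers the temperature at every frequency.

Let $\mathcal K=p_1+p_2-p_u-q_u$ and $d=\min(p_u-q_1,\,q_2-p_2)$. Each hyperbolic cotangent in (22) lies between $1$ and $\coth\pi\ell d$, so

$$
\frac{\omega}{2\pi\ell\mathcal K}\tanh\pi\ell d\;\le\;T(\omega)\;<\;\frac{\omega}{2\pi\ell\mathcal K}. \tag{23}
$$

Equation (20) gives

$$
\frac{\omega}{2\pi\ell\mathcal K}=\frac{\kappa}{2\pi}\left[1-\frac{\delta_u\delta_d}{2\Delta}\left(\frac{v^2+c_d^2}{\delta_d^4}-\frac{v^2+c_u^2}{\delta_u^4}\right)\omega^2+O(\omega^4)\right]. \tag{24}
$$

Hawking's value $\kappa/2\pi$ is therefore recovered, with a controlled error, when $\ell\to\infty$ at fixed $\omega/\kappa$. The correction is exponentially small at $\omega=0$. At the frequencies $\omega\sim\kappa$ that carry the energy, it is generically of relative order $\ell^{-2}$ and can have either sign.

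### B. Upper bounds on the emission

We now leave the solvable profile. **For every flow in $\mathcal C_\ell$ with $\ell\ge0$, flat or not, and every $0<\omega<\Omega$,**

$$
\boxed{\;|\mathbf S_{22}|^2\le\frac{{\rm sh}(p_2-q_u)\,{\rm sh}(p_2-q_1)\,{\rm sh}(q_2-p_u)\,{\rm sh}(q_2-p_1)}{{\rm sh}(p_2-p_u)\,{\rm sh}(p_2-p_1)\,{\rm sh}(q_2-q_u)\,{\rm sh}(q_2-q_1)}\;} \tag{25}
$$

$$
\boxed{\;|\mathbf S_{u2}|^2\le\frac{{\rm sh}(p_u-q_1)\,{\rm sh}(q_2-p_2)}{{\rm sh}(p_2-p_u)\,{\rm sh}(q_2-q_1)}\;} \tag{26}
$$

The right sides depend only on $\omega$, $\ell$ and the asymptotic flow. That of (25) coincides with (18) for $j=a=2$. Among flat flows with given $v,c_u,c_d$, the step therefore maximizes pair production in $\mathcal C_0$, and the profile (2) maximizes it in $\mathcal C_\ell$, at all frequencies simultaneously.

It suffices to prove both bounds with each ${\rm sh}$ replaced by the corresponding difference of the numbers $P_j,Q_j$. Indeed,

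$$
e^{2\pi\ell p}-e^{2\pi\ell q}=2\pi\ell\,e^{\pi\ell(p+q)}\,{\rm sh}(p-q),
$$

and the prefactors cancel in both ratios.

#### 1. Pair-production rate

By (12), $W=C^\dagger C$ for a $3\times3$ matrix $C$ with columns $C_u,C_1,C_2$. For real $\lambda$, define

$$
M(\lambda)=\mathbf S^\dagger\eta(\lambda-P)\mathbf S=\eta(\lambda-Q)-C^\dagger C . \tag{27}
$$

For $\lambda>Q_u$, let

$$
E(\lambda)=1-\frac{C_uC_u^\dagger}{\lambda-Q_u}-\frac{C_1C_1^\dagger}{\lambda-Q_1},\qquad A(\lambda)=C_2^\dagger\,[{\rm adj}\,E(\lambda)]\,C_2 ,
$$

where adj denotes the adjugate. The matrix $E(\lambda)$ is nondecreasing in $\lambda$.

We take the determinant of both forms of (27). For the first we use $|\det\mathbf S|=1$. For the second we use $\det(\Lambda-C^\dagger C)=\det\Lambda\,\det(1-C\Lambda^{-1}C^\dagger)$ with $\Lambda=\eta(\lambda-Q)$, and expand in the rank-one term containing $C_2$. The result is

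$$
(Q_2-\lambda)\det E(\lambda)-A(\lambda)=(P_2-\lambda)\frac{(\lambda-P_u)(\lambda-P_1)}{(\lambda-Q_u)(\lambda-Q_1)} ,
$$

which holds at $\lambda=Q_2$ by continuity. Setting $\lambda=P_2$ and $\lambda=Q_2$ gives

$$
\frac{A(P_2)}{Q_2-P_2}=\det E(P_2),\qquad
\frac{A(Q_2)}{Q_2-P_2}=\frac{(Q_2-P_u)(Q_2-P_1)}{(Q_2-Q_u)(Q_2-Q_1)} . \tag{28}
$$

Next, the $(u,1)$ block of (27) at $\lambda=P_2$ reads

$$
\mathbf S_+^\dagger\,{\rm diag}(P_2-P_u,\,P_2-P_1)\,\mathbf S_+=\Lambda_+-C_+^\dagger C_+ . \tag{29}
$$

Here $\mathbf S_+$ is the $(u,1)$ block of $\mathbf S$, $C_+=(C_u,C_1)$, and $\Lambda_+={\rm diag}(P_2-Q_u,P_2-Q_1)$ is positive. The left side is nonnegative, so $\|C_+\Lambda_+^{-1/2}\|\le1$. Hence $0\le E(P_2)\le E(Q_2)$.

Now $A(\lambda)$ equals $|C_2|^2$ times the determinant of $E(\lambda)$ compressed to the plane orthogonal to $C_2$. The determinant is monotonic on nonnegative matrices, so

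$$
A(P_2)\le A(Q_2). \tag{30}
$$

Finally, $\mathbf S^{-1}=\eta\mathbf S^\dagger\eta$ and Cramer's rule give $|\det\mathbf S_+|=|\mathbf S_{22}|$. The determinant of (29) is therefore

$$
|\mathbf S_{22}|^2(P_2-P_u)(P_2-P_1)=(P_2-Q_u)(P_2-Q_1)\det E(P_2).
$$

Together with (28) and (30), this proves (25).

The proof also shows why the flat step is extremal. Its force $F=\Delta\,\delta(x)|r(0)|^2$ acts at one point, so $W$ has rank one. All columns of $C$ are then parallel, $A(\lambda)$ is constant, and (30) is an equality. This independently confirms Eq. (18) for $|\mathbf S_{22}|^2$ at $\ell=0$.

#### 2. Hawking flux

In (11), take $\lambda=P_2$, choose $\beta_a^{\rm in}=\mathbf S_{ua}^*/|P_2-Q_a|$, and keep only the $u$ term on the left. This gives

$$
\frac{|\mathbf S_{uu}|^2}{P_2-Q_u}+\frac{|\mathbf S_{u1}|^2}{P_2-Q_1}+\frac{|\mathbf S_{u2}|^2}{Q_2-P_2}\le\frac1{P_2-P_u}.
$$

We have $Q_1<Q_u$ and $|\mathbf S_{uu}|^2+|\mathbf S_{u1}|^2=1+|\mathbf S_{u2}|^2$. The first two terms therefore sum to at least $(1+|\mathbf S_{u2}|^2)/(P_2-Q_1)$. Solving for $|\mathbf S_{u2}|^2$ proves (26).

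The profile (2) does not saturate this second bound. As $\omega\to0$, it reaches the fraction $2c_u(v+c_d)/[(c_u+v)(c_u+c_d)]$ of it. For the parameters of Ref. [5], $v/c_u=3/4$ and $v/c_d=3/2$, this fraction is $20/21$.

#### 3. Low-frequency temperature

At low frequency this gap can be closed using a result of Ref. [12], namely its Eqs. (48) and (55) for uniform $v$. For any flat transonic profile, as $\omega\to0$,

$$
\mathcal G\to\frac{4c_uv}{(c_u+v)^2},\qquad \frac{|\mathbf S_{u2}|^2}{|\mathbf S_{22}|^2}\to\frac{4c_uc_d}{(c_u+c_d)^2}.
$$

Thus $T(0)$ is a profile-independent multiple of $\lim_{\omega\to0}\omega|\mathbf S_{22}|^2$, which is maximized by (2). Evaluating (22) at $\omega\to0$, we find for every flat flow in $\mathcal C_\ell$

$$
T(0)\le\Theta\,\frac{\delta_u\delta_d^{3/2}}{2v\Delta}<\frac{c_u^2}{8}, \tag{31}
$$

and the first inequality is optimal. For the second, note that $\Theta\le1$ and that $\delta_d^{3/2}/(\delta_u+\delta_d)$ increases with $\delta_d<v^2$. The middle expression is then below $v^2(c_u^2-v^2)/2c_u^2\le c_u^2/8$.

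The case $\ell=0$ establishes the suggestion of Ref. [15] for flat flows. In ordinary units, no monotonic flat horizon reaches $k_BT(0)=mc_u^2/8$, whatever its surface gravity.

### C. Density correlations

We return to the profile (2). Let the ingoing modes be uncorrelated, with populations $\nu_a(\omega)$. Far from the horizon, two distinct outgoing channels $j,l$ at frequencies below $\Omega$ contribute to the normalized density correlation the term

$$
n_0G^{(2)}_{jl}(x,x')=\frac1\pi\,{\rm Re}\int_0^\Omega d\omega\,R(p_j)R(p_l)\,e^{i(p_jx-p_lx')}\,\mathcal N_{jl}(\omega), \tag{32}
$$

together with its image under $x\leftrightarrow x'$. This is the usual decomposition [5,6], written in our normalization, with

$$
\mathcal N_{jl}=\sum_a\left(\nu_a+\tfrac12\right)\mathbf S_{ja}\mathbf S_{la}^* .
$$

#### 1. Zero temperature

In the vacuum, $\mathbf S\eta\mathbf S^\dagger=\eta$ gives $\mathcal N_{jl}=\mathbf S_{j2}\mathbf S_{l2}^*$. Equation (16) supplies its modulus and phase over the whole band. The low-frequency form no longer has to be extrapolated up to $\Omega$, as it was in the closed formulas of Ref. [5].

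For $\omega\to0$, $\Psi(p_j)$ equals $p_j-q_u$ times a common factor, up to relative corrections $O(\omega)$. The three correlators are thus real to leading order. By (4) and the signs of $D'$, they are positive for $u$–$d1$ and negative for $u$–$d2$ and $d1$–$d2$.

In each $|\mathbf S_{j2}|^2$, the width enters at this order only through ${\rm sh}^2(k_*)/{\rm sh}(2k_*)=\Theta k_*/2$. The three $1/\omega$ coefficients of the step are therefore all multiplied by $\Theta$.

#### 2. Finite temperature

The phase attached to the ingoing channel in (16) cancels in $\mathbf S_{ja}\mathbf S_{la}^*$. This product depends on $a$ only through the real factor

$$
\big[\,|f'(q_a)|\,{\rm sh}(p_j-q_a)\,{\rm sh}(p_l-q_a)\big]^{-1}.
$$

Eliminate the $a=1$ term using $\mathbf S\eta\mathbf S^\dagger=\eta$, and let $m$ be the outgoing channel other than $j$ and $l$. Then

$$
\begin{gathered}
\mathcal N_{jl}=\mathbf S_{j2}\mathbf S_{l2}^*\,\big[1+\nu_1+\nu_2-\gamma_m(\nu_u-\nu_1)\big],\\
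\gamma_m=\frac{{\rm sh}(p_m-q_u)\,{\rm sh}(q_2-q_1)}{{\rm sh}(q_u-q_1)\,{\rm sh}(q_2-p_m)} .
\end{gathered} \tag{33}
$$

Initial populations thus multiply each spectral correlator by an explicit real number. When $\nu_u>\nu_1$, the last term opposes the vacuum signal for both correlations across the horizon, since $\gamma_1,\gamma_2>0$. It reinforces the $d1$–$d2$ correlation, since $\gamma_u<0$. This last contribution was not included in Ref. [5].

## IV. Conclusion

We have solved the Bogoliubov scattering problem for a smooth sonic horizon of arbitrary width. The step formulas of Ref. [5] and Hawking's thermal law are two limits of the same expression. A momentum balance shows that all monotonic flows are free of growing modes and bounds their emission at every frequency. Among flat flows, the solvable horizons are extremal for pair production.

These results concern stationary one-dimensional flows at the Bogoliubov level. They do not cover nonmonotonic structures, where resonances occur [19]. For flows of nonuniform density the bounds hold, but we have not shown them to be optimal. Whether the step also maximizes the upstream flux alone at nonzero frequency remains open.
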